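\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact large-mass-ratio limit of the generalized Efimov scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve for the low-lying states of $N-1$ heavy bosons and one light
impurity in the limit of large mass ratio $\kappa$. The boson-impurity
interaction has zero range, and a repulsive three-body wall sets the
three-body parameter. Numerical work on this model reached $\kappa=50$
and found at most two tetramers below the lowest Efimov trimer. We prove
that their number grows at least as $\kappa^{3/2}$, and we determine the
limiting Efimov plot exactly for $N\le 6$. At unitarity,
$(E_N/E_3)^{1/2}$ tends to $W(2)/W(1)\approx1.503$,
$W(3)/W(1)\approx1.851$, and $2.056$ for $N=4$, $5$, and $6$, where $W$ is
the Lambert function. The tetramer limit is approached from below and
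cannot be raised by additional boson-boson repulsion. For hard-core
bosons and large $N$, the limiting resonance positions are fixed by the
density of the densest sphere packing.
\end{abstract}

\maketitle

Quantum systems often simplify when some of their constituents are much
heavier than the others. Molecular physics rests on this fact, and so does
the most transparent explanation of the Efimov effect~\cite{Efimov}. A light
atom X that is resonantly shared by two heavy bosons B pulls them together
with an inverse-square potential~\cite{Fonseca}. The binding momenta of the
resulting trimers approach a geometric sequence with ratio $1/\lambda$. The
factor $\lambda$ decreases with the mass ratio
$\kappa=m_{\text{B}}/m_{\text{X}}$, and for Cs-Li mixtures it is small enough
that consecutive trimers have been observed~\cite{Heidelberg,Chicago}.

Much less is known about the larger clusters B$_{N-1}$X. Wang
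{\em et al.}~\cite{Wang} reported one tetramer per trimer. Blume and
Yan~\cite{BY} found two tetramers below the lowest trimer for $\kappa=16$ to
$50$, as well as five- and six-body states. They noted that the
tetramer-to-trimer energy ratio decreases with $\kappa$ and seems to level
off. Their Cs-Li energies were confirmed in Ref.~\cite{Schmickler}, and
Blume~\cite{Blume2019} added smaller mass ratios and resonance states.
Without any short-range repulsion she found up to four bound tetramers at
$\kappa=50$, which she identified as non-universal. Additional tetramers
also appear at large $\kappa$ for two heavy and two light
bosons~\cite{Naidon}. These results are numerical. To our knowledge, the
limiting energy ratios have not been determined, nor has the fate of the
two-tetramer pattern in the model of Ref.~\cite{BY}.

This Letter answers both questions analytically. We obtain the
$\kappa\to\infty$ limit of the energies, with an error bound, and of the
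$N$-atom resonance positions for all the clusters considered in
Ref.~\cite{BY}. The tetramer ratio does have a limit, but the limit lies
above the value at $\kappa=50$. The number of tetramers does not stay at two
but diverges. We also determine how far the limit depends on the short-range
model, and we extend the results to arbitrary $N$ for hard-core bosons.
Proofs are given in the supplemental material.

Our model contains $n=N-1$ bosons at positions $\vec{x}_j$, with distances
$r_{jl}=|\vec{x}_j-\vec{x}_l|$, and the impurity at $\vec{X}$. Each BX pair has
a zero-range interaction with scattering length $a_s$. The wave function
vanishes unless
\begin{equation}
\label{eq_wall}
r_{jl}^2+\gamma\left|\vec{X}-\frac{\vec{x}_j+\vec{x}_l}{2}\right|^2\ge r_c^2
\quad\text{for all } j<l,
\end{equation}
where $0\le\gamma\le4/3$. The value $\gamma=4/3$ corresponds to the Gaussian
three-body force of Ref.~\cite{BY}, whose height $V_0$ is extrapolated to
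infinity in that work. As $V_0$ grows, the force turns into the wall
(\ref{eq_wall}), with $r_c$ much larger than the two-body range. We take this
limiting model as our starting point. The value $\gamma=4/(2\kappa+1)$
corresponds to the hyperradial force also tested in Ref.~\cite{BY}, and
$\gamma=0$ describes hard-core bosons. Unless stated otherwise, our results
hold uniformly in $\gamma$ for $N\le6$ and $r_c/a_s\le3$. For $\gamma=0$ they
hold for every $N$ and $a_s$.

We set $r_c=\hbar^2/(2m_{\text{X}})=1$ and write $\alpha=1/a_s$ and
$\alpha_+=\max(\alpha,0)$. The inverse reduced mass is the sum of the two
inverse masses. A BX potential can therefore be written as
$(1+1/\kappa)w$, where $-\nabla^2+w$ has scattering length $a_s$. Assigning
$w$ to the kinetic energy of the impurity and $w/\kappa$ to that of the boson
splits the Hamiltonian exactly,
\begin{equation}
\label{eq_ham}
H=h+\frac{1}{\kappa}T,\qquad T=\sum_{j=1}^{n}t_j .
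\end{equation}
Here $h$ describes the impurity among clamped bosons and includes the wall,
while $t_j\ge-\alpha_+^2$ describes boson $j$ in the field of a clamped
impurity. Each has scattering length $a_s$, so each has a zero-range limit.
Equation~(\ref{eq_ham}) lets us turn the Born-Oppenheimer
picture~\cite{Fonseca,Wang,Nishida,Basti} into two-sided bounds, even though
the ordinary boson kinetic energy is infinite for zero-range wave functions.

The clamped problem involves the $n\times n$ matrix with zero diagonal and
off-diagonal elements $g_k(r_{jl})$, where $g_k(r)=e^{-kr}/r$~\cite{AGHH}. Let
$\Lambda(k;r)$ be its largest eigenvalue. We call a configuration $x$ with all
$r_{jl}\ge1$ a packing. In a packing the impurity has energy $-k(x)^2$, where
\begin{equation}
\label{eq_secular}
k=\alpha+\Lambda(k;r).
\end{equation}
Let $\Lambda_n(k)$ be the maximum of $\Lambda(k;r)$ over all packings. Let $k_n$
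be the positive root of $k=\alpha+\Lambda_n(k)$, or zero if there is none.

Denote by $E_N^{(m)}$ the $m$th lowest level with vanishing angular momentum
and positive parity. (For $N=4$ this is $E_4^{(1,m)}$ of Ref.~\cite{BY}.) If
$k_n>0$, then for each fixed $m$ and large $\kappa$ this level is bound, lies
below the ground state of the $(N-1)$-body system, and obeys
\begin{equation}
\label{eq_main}
-k_n^2-\frac{n\alpha_+^2}{\kappa}\le E_N^{(m)}\le-k_n^2+C\kappa^{-1/3}.
\end{equation}
The constant $C$ depends on $N$, $m$, and $\alpha$. The lower bound holds for
every $\kappa$. It is not obvious for $\gamma>0$, because the bosons can then
come closer than $r_c$.

For $N=3$, $4$, and $5$, the best packing is the regular simplex, and
\begin{equation}
\label{eq_simplex}
k_n=\alpha+W\!\left[(n-1)e^{-\alpha}\right],\qquad \alpha>1-n ,
\end{equation}
where $W(z)e^{W(z)}=z$. For $N=6$ we prove that it is the trigonal bipyramid.
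With $g=g_k(1)$ and $g'=g_k(\sqrt{8/3})$,
\begin{equation}
\label{eq_bipyramid}
\Lambda_5(k)=\tfrac12\left[2g+g'+\sqrt{(2g-g')^2+24g^2}\,\right].
\end{equation}
The negative scattering lengths at which the levels reach the $N$-atom
threshold satisfy
\begin{equation}
\label{eq_threshold}
\lim_{\kappa\to\infty}a_{N,-}^{(m)}/a_{3,-}^{(1)}=1/\Lambda_n(0).
\end{equation}
Table~\ref{tab1} compares these limits with Ref.~\cite{BY}.

\begin{table*}
\caption{Limits for $\kappa\to\infty$, evaluated from
Eqs.~(\ref{eq_simplex})--(\ref{eq_threshold}). The binding momentum ratios refer
to unitarity. The entries for finite $\kappa$ are the numerical results of
Ref.~\cite{BY}; those for $N=5$ and $6$ were obtained at finite $V_0$.}
\label{tab1}
\begin{tabular}{cc|ccc|cc}
 & & \multicolumn{3}{c|}{$(E_N^{(m)}/E_3^{(1)})^{1/2}$}
 & \multicolumn{2}{c}{$a_{N,-}^{(m)}/a_{3,-}^{(1)}$}\\
$N$ & $m$ & $\kappa=133/6$ & $\kappa=50$ & $\kappa\to\infty$
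 & $\kappa=133/6$ & $\kappa\to\infty$\\ \hline
$4$ & $1$ & $1.510(5)$ & $1.461(5)$ & $W(2)/W(1)\approx1.503$ & $0.55$ & $1/2$\\
$4$ & $2$ & $1.010(5)$ & $1.067(8)$ & $W(2)/W(1)\approx1.503$ & $0.91$ & $1/2$\\
$5$ & $1$ & $1.82(4)$ & $1.73(4)$ & $W(3)/W(1)\approx1.851$ & & $1/3$\\
$6$ & $1$ & $2.03(10)$ & & $2.056$ & & $0.260$
\end{tabular}
\end{table*}

The ground-state limits lie close to the Cs-Li values. This is partly
fortuitous, since the convergence is slow. At unitarity we find
\begin{equation}
\label{eq_correction}
\left(\frac{E_4^{(1)}}{E_3^{(1)}}\right)^{1/2}
=\frac{W(2)}{W(1)}\left[1-c\,\kappa^{-1/3}+o(\kappa^{-1/3})\right],
\end{equation}
where $c$ is independent of $\gamma$ and $0.11<c<0.34$. The limit is thus
approached from below. The downward trend between $\kappa=8$ and $50$ seen in
Ref.~\cite{BY} must reverse. The excited tetramer, which is barely bound for
Cs-Li, has the same limiting energy as the lowest one.

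We now turn to the number $\nu_N$ of $0^+$ bound states below the ground state
of the $(N-1)$-body system. For $N\ge4$ and $k_n>0$,
\begin{equation}
\label{eq_count}
\liminf_{\kappa\to\infty}\;\kappa^{-(3N-9)/2}\,\nu_N>0 .
\end{equation}
For tetramers the bound reads
\begin{equation}
\label{eq_weyl}
\liminf_{\kappa\to\infty}\frac{\nu_4}{\kappa^{3/2}}\ge
\int\frac{[k(x)^2-k_2^2]^{3/2}\,dr_{12}\,dr_{13}\,dr_{23}}
{36\pi^2\sqrt{6(1+\prod_j\cos\theta_j)}} .
\end{equation}
The integral runs over triangles with sides $r_{jl}\ge1$ and $k(x)>k_2$, and
the $\theta_j$ are their angles. These states cannot be accounted for by
attaching two tetramers to each trimer. Since
$\ln\lambda\propto\kappa^{-1/2}$~\cite{Fonseca}, any fixed number of geometric
sequences with ratio $\lambda^2$ would place only $O(\kappa^{1/2})$ levels
between $E_4^{(1)}$ and $E_3^{(1)}$.

The limits do not depend on the shape $\gamma$ of the wall, but they do depend
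on its being hard. To quantify this, we take $\gamma=\alpha=0$ and add a BB
potential $V(r)\ge0$ that is continuous, of finite range, and independent of
$\kappa$ in our units. For every such $V$ and every $N$,
\begin{equation}
\label{eq_bound}
\lim_{\kappa\to\infty}\left(E_N^{(1)}/E_3^{(1)}\right)^{1/2}
\le\frac{W(N-2)}{W(1)} .
\end{equation}
For $N=4$ and $5$, equality holds when $V=0$. For $N=4$, every value between
$1$ and $W(2)/W(1)$ occurs for some $V$. At large mass ratio, the lowest
trimer energy therefore does not determine the lowest tetramer energy. What
is independent of $V$ is the sharp bound (\ref{eq_bound}).

Finally, we consider many hard-core bosons. At fixed $a_s$, the limiting
binding momenta $k_n$ increase with $n$ to a finite value. The resonance
positions do not saturate. For $N\to\infty$,
\begin{equation}
\label{eq_kepler}
\frac{1}{\Lambda_{N-1}(0)}\simeq
\frac{\pi}{16\rho^{1/3}}\left(\frac{4\pi}{3N}\right)^{2/3}
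\approx0.455\,N^{-2/3},
\end{equation}
where $\rho=\sqrt2$ is the number density of the densest packing of spheres of
unit diameter~\cite{Hales}, and $\simeq$ means that the ratio tends to one.

In summary, we have determined the large-mass-ratio limit of the B$_{N-1}$X
clusters that lie below the lowest Efimov trimer. The limiting Efimov plot is
known exactly for $N\le6$, and the two-tetramer pattern does not persist.
Three questions remain open. We have not located the mass ratio at which a
third tetramer appears. We have not proved an upper bound matching
Eq.~(\ref{eq_count}). Our results also do not decide the conjecture of
Ref.~\cite{BY} on resonances attached to highly excited trimers at fixed
$\kappa$, which concerns a different limit.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\bf Supplemental material for ``Exact large-mass-ratio limit of the
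generalized Efimov scenario''}
\end{center}

We work at zero total momentum and with real wave functions. For an operator
$A$, the quadratic form is written $A[\Psi]$. Constants $C$ are independent of
$\kappa$ and $\gamma$ and may change from line to line.

\section{Variational approach}
\label{sec_var}

Let $f(r)>0$ be smooth for $r>0$, equal to $e^{-\alpha r}/r$ for $r\le1/8$, and
equal to $1$ for $r\ge1/4$. Put $f_j=f(|\vec X-\vec x_j|)$. The zero-range
operator $t_j$ has the form~\cite{AHS,AGHH}
\begin{equation}
\label{s_form}
t_j[\Psi]=\int f_j^2\,|\nabla_j(\Psi/f_j)|^2+\int V_f(|\vec X-\vec x_j|)\,\Psi^2 ,
\end{equation}
where $V_f=-\nabla^2f/f$, evaluated for $r>0$, is bounded. Where all
$r_{jl}\ge1/2$, the form of $h$ is obtained in the same way, with $\nabla_X$ in
place of $\nabla_j$, with $\Phi=\prod_jf_j$ in place of $f_j$, and with the sum
of the $n$ potentials $V_f$. Both $T$ and $h$ are bounded below (for $h$ see
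Sec.~\ref{sec_clamped}), and $H$ is defined as the sum of their closed forms.

For a packing $x$, Eq.~(\ref{eq_wall}) places no condition on $\vec X$. If
Eq.~(\ref{eq_secular}) has a positive root $k(x)$, the normalized ground state
of $h$ is $\psi_x\propto\sum_jc_j\,g_k(|\vec X-\vec x_j|)$. Here $c$ is the
positive eigenvector belonging to $\Lambda(k;r)$. This eigenvalue is simple and
decreases with $k$, so $k(x)$ and $c$ are smooth in $x$.

We use the trial functions $\Psi=\chi(x)\psi_x(\vec X)$. The function $\chi$ is
Lipschitz and invariant under translations, rotations, reflections, and
permutations. It vanishes outside a fixed compact set of packings on which
$k(x)>0$. Then $\Psi$ is a bosonic $0^+$ state with $\|\Psi\|=\|\chi\|$ and
$h[\Psi]=-\int k^2\chi^2$.

The gradient $\nabla_j(\psi_x/f_j)$ is bounded near $\vec X=\vec x_j$. It grows
at most as $|\vec X-\vec x_l|^{-1}$ near the other bosons and decays
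exponentially at infinity. Hence
$\int f_j^2|\nabla_j(\psi_x/f_j)|^2\,d^3X\le C$. Equation~(\ref{s_form}) and the
Cauchy-Schwarz inequality give, for every $\eta>0$,
\begin{equation}
\label{s_upper}
H[\chi\psi_x]\le\int\left\{\frac{1+\eta}{\kappa}|\nabla\chi|^2
+\left[-k(x)^2+\frac{C_\eta}{\kappa}\right]\chi^2\right\}.
\end{equation}
By the min-max principle, the levels of the right-hand side bound those of
$H$ from above.

\section{Heavy-light $(n,1)$ system with clamped bosons}
\label{sec_clamped}

{\em Existence of a best packing.}---The supremum $\Lambda_n(k)$ is attained, and
$\Lambda_n(k)>\Lambda_{n-1}(k)$ for all $k\ge0$. We argue by induction from
$\Lambda_1=0$. Adding a distant boson to a best packing of $n-1$ bosons strictly
raises the largest eigenvalue, by the Perron-Frobenius theorem. A packing whose
diameter tends to infinity splits into distant groups, and so has
$\Lambda\le\Lambda_{n-1}+o(1)$. Maximizing sequences therefore stay bounded, and
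a maximizer exists.

Since $|\partial_kg_k|\le1$, the function $\Lambda_n$ is continuous, and it is
nonincreasing. It follows that $k_n$ is well defined, with $k_1=\alpha_+$, and
that $k_n>k_{n-1}$ whenever $k_n>0$.

{\em Arbitrary configurations.}---For $\gamma>0$, a pair with $r=r_{jl}<1$
excludes the impurity from a ball of radius $\delta=[(1-r^2)/\gamma]^{1/2}$ around
its midpoint. Bosons that lie in any such ball do not interact with the
impurity. Let $G_k$ be $4\pi$ times the Dirichlet Green function of
$-\nabla^2+k^2$ outside all the balls. It decreases with $k$, and
$0\le G_k\le g_k$.

The negative spectrum of $h$ consists of eigenvalues $-k^2$ with eigenfunctions
$\sum_jc_jG_k(\vec X,\vec x_j)$. The zero-range boundary conditions read
\begin{equation}
(k-\alpha)c_j=\sum_{l\ne j}G_k(\vec x_j,\vec x_l)c_l-b_jc_j ,
\end{equation}
where $b_j\ge0$ is the limit of $g_k-G_k$ at $\vec x_j$. Thus
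$k-\alpha\le\Lambda[G_k]$, where $\Lambda[G_k]$ is the largest eigenvalue of the
matrix with zero diagonal and elements $G_k(\vec x_j,\vec x_l)$. Elements that
involve a boson inside a ball are zero. We show below that
\begin{equation}
\label{s_key}
\Lambda[G_k]\le\Lambda_n(k)\qquad\text{for } n\le5,\quad k\le7/2 .
\end{equation}
For $\gamma=0$ this holds for all $n$ and $k$ by definition.

If $n\le5$ and $\alpha\le3$, then $k_n\le3+4e^{-3}<7/2$. An eigenvalue with
$k>k_n$ would give
$k-\alpha\le\Lambda[G_{k_n}]\le\Lambda_n(k_n)\le k_n-\alpha$, which is impossible.
Hence
\begin{equation}
\label{s_lower}
h\ge-k_n^2 .
\end{equation}

{\em One close pair.}---Let $r<1$ and $d=r/2$. We may assume $\delta<d$, since
otherwise the matrix element is zero. Removing all other balls increases $G_k$.
The function $g_k(|\vec Y-\vec x_j|)-G_k(\vec Y,\vec x_j)$ then solves the
homogeneous equation outside the remaining ball. On its surface it is at least
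$g_k(d+\delta)$. By the maximum principle, its value at $\vec Y=\vec x_l$ is at
least $g_k(d+\delta)g_k(d)/g_k(\delta)$. With $\tau=\delta/d$ this gives
\begin{equation}
\label{s_ball}
G_k(\vec x_j,\vec x_l)\le g_k(r)\,\frac{1-\tau}{1+\tau}\le g_k(r)\,e^{-2\tau},
\qquad \tau^2\ge\frac{3(1-r^2)}{r^2},
\end{equation}
where the last inequality uses $\gamma\le4/3$.

Define $\sigma=r^2$ for $r\ge1$ and $\sigma=1+\frac53(1-r^2)$ for $r<1$. In the
second case, $\sigma-r^2=\frac83(1-r^2)\le\frac89\tau^2r^2$, so
$\sqrt\sigma\le r(1+\frac49\tau^2)$. For $k\le7/2$ we obtain
\begin{equation}
\ln\frac{g_k(r)}{g_k(\sqrt\sigma)}\le\frac49\tau^2(1+kr)\le2\tau .
\end{equation}
Every pair therefore satisfies
\begin{equation}
\label{s_sigma}
G_k(\vec x_j,\vec x_l)\le g_k(\sqrt{\sigma_{jl}}),\qquad\sigma_{jl}\ge1 .
\end{equation}

{\em Two to four bosons.}---Equation~(\ref{s_sigma}) gives
$\Lambda[G_k]\le(n-1)e^{-k}$. For $n\le4$ the regular simplex of unit side
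attains this value. This proves Eq.~(\ref{s_key}) for these $n$, and also
Eq.~(\ref{eq_simplex}).

{\em Five bosons.}---Five points in three dimensions are affinely dependent, as
in Radon's lemma. There are numbers $\beta_j$, not all zero, with
$\sum_j\beta_j=0$ and $\sum_j\beta_j\vec x_j=0$. Then
$\sum_{j<l}\beta_j\beta_lr_{jl}^2=0$, and so
\begin{equation}
\label{s_radon}
\sum_{j<l}\beta_j\beta_l\,(r_{jl}^2-1)=B,\qquad B=\tfrac12\sum_j\beta_j^2>0 .
\end{equation}
If $\beta_j\beta_l>0$, the other three coefficients sum to $-(\beta_j+\beta_l)$.
Therefore
$2B\ge\beta_j^2+\beta_l^2+\frac13(\beta_j+\beta_l)^2\ge\frac{10}3\beta_j\beta_l$,
while $r_{jl}^2-1\le\sigma_{jl}-1$. If $\beta_j\beta_l\le0$, then
$|\beta_j\beta_l|\le B$, while $1-r_{jl}^2\le\frac35(\sigma_{jl}-1)$. In both
cases the term in Eq.~(\ref{s_radon}) is at most $\frac35B(\sigma_{jl}-1)$. Hence
\begin{equation}
\sum_{j<l}(\sigma_{jl}-1)\ge\tfrac53 .
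\end{equation}

The largest eigenvalue of the matrix $g_k(\sqrt{\sigma_{jl}})$ is the maximum of
$\sum_{j\ne l}c_jc_l\,g_k(\sqrt{\sigma_{jl}})$ over nonnegative unit vectors $c$.
Because $g_k(\sqrt\sigma)$ is convex and decreasing in $\sigma$, this eigenvalue
is convex and nonincreasing in the ten variables $\sigma_{jl}$. It is thus
largest at a vertex of the simplex $\sigma_{jl}\ge1$,
$\sum(\sigma_{jl}-1)=5/3$.

At a vertex, one $\sigma_{jl}$ equals $8/3$ and the other nine equal $1$. These
are the squared distances of the trigonal bipyramid, which is a packing. Its
positive eigenvector has one amplitude on the three equatorial sites and another
on the two apices, so $(\Lambda-2g)(\Lambda-g')=6g^2$. This proves
Eq.~(\ref{eq_bipyramid}) and completes the proof of Eq.~(\ref{s_key}).

\section{Heavy-light $(n,1)$ system at large mass ratio}
\label{sec_large}

{\em Continuum.}---Equation~(\ref{s_lower}) and $T\ge-n\alpha_+^2$ give the lower
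bound in Eq.~(\ref{eq_main}). Applied to $n-1$ bosons, they show that the
$(N-1)$-body ground state lies at or above
\begin{equation}
\Sigma_n=-k_{n-1}^2-n\alpha_+^2/\kappa .
\end{equation}

The spectrum of $H$ below $\Sigma_n$ is discrete. If the bosons split into two
groups a distance $D$ apart, the elements of $G_k$ between the groups are at most
$1/D$. The argument for Eq.~(\ref{s_lower}) then gives $h\ge-(k_{n-1}+n/D)^2$.
If instead the impurity is far from all bosons, then $h\ge0$. The IMS
localization formula~\cite{CFKS} yields $H\ge\Sigma_n-o(1)$ for states supported
outside a ball of growing radius.

Inside the ball the form domain is compactly embedded in $L^2$. The reason is
that $t_j$ controls the Sobolev norm of any order below $1/2$ in
$\vec x_j-\vec X$, and these vectors are all the relative coordinates. Persson's
argument~\cite{CFKS} then gives discreteness.

{\em Energies.}---Let $x_*$ be a best packing at $k=k_n>0$, so that
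$k(x_*)=k_n$. For $p=1,\dots,m$ and small $\ell$, let $O_p$ be the set of
configurations congruent to $(1+4p\ell)x_*$, with any labeling. Put
\begin{equation}
\chi_p(x)=\max[\,0,\;1-\text{dist}(x,O_p)/\ell\,].
\end{equation}
The supports consist of packings. They are disjoint, because their hyperradii lie
in disjoint intervals. On them $k(x)^2\ge k_n^2-C\ell$, and
$\|\nabla\chi_p\|^2\le C\ell^{-2}\|\chi_p\|^2$.

Equation~(\ref{s_upper}) with $\ell=\kappa^{-1/3}$ gives the upper bound in
Eq.~(\ref{eq_main}). Since $k_n>k_{n-1}$, these $m$ levels lie below $\Sigma_n$
for large $\kappa$.

{\em Resonance positions.}---The min-max levels are nonincreasing in $\alpha$.
For $\alpha\le-\Lambda_n(0)$ we have $H\ge0$. For fixed $\alpha$ between
$-\Lambda_n(0)$ and $-\Lambda_{n-1}(0)$, no subsystem is bound, whereas
$E_N^{(m)}<0$ for large $\kappa$. Thus $1/a_{N,-}^{(m)}\to-\Lambda_n(0)$. Since
$\Lambda_2(0)=1$, Eq.~(\ref{eq_threshold}) follows.

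{\em Number of states.}---For $n\ge3$ and $k_n>0$, the configurations with all
$r_{jl}>1$ and $k(x)>k_{n-1}$ form a nonempty open set. Its generic shapes form a
manifold of dimension $q=3n-6$. In local shape coordinates,
$\|\chi\|^2=\int\omega\chi^2$ and
$\|\nabla\chi\|^2=\int\omega\sum_{ab}M_{ab}\,\partial_a\chi\,\partial_b\chi$. The
weight $\omega$ and the matrix $M$ are smooth and positive.

Take finitely many disjoint small cubes in this manifold, with Dirichlet
conditions on their faces. In each cube $\omega$, $M$, and $k$ are nearly
constant. By Eq.~(\ref{s_upper}) and Weyl's law for a cube, the number of levels
below $\Sigma_n$ per unit coordinate volume is at least
\begin{equation}
\label{s_density}
\frac{v_q}{(2\pi)^q}\,
\frac{[\kappa\,(k^2-k_{n-1}^2)]^{q/2}}{\sqrt{\det M}}\,[1-o(1)] .
\end{equation}
Here $v_q$ is the volume of the unit ball, and the error vanishes when first
$\kappa\to\infty$ and then $\eta$ and the cube size tend to zero. This proves
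Eq.~(\ref{eq_count}).

For $n=3$ we use the side lengths as coordinates. Then $M_{aa}=2$, and $M_{ab}$
is the cosine of the angle between sides $a$ and $b$. The identity
$\sum_j\cos^2\theta_j=1-2\prod_j\cos\theta_j$ gives
$\det M=6(1+\prod_j\cos\theta_j)$. Integrating Eq.~(\ref{s_density}) and dividing
by the $3!$ labelings yields Eq.~(\ref{eq_weyl}).

\section{Heavy-light $(2,1)$ and $(3,1)$ systems at unitarity}

Let $\alpha=0$ and $n=2$ or $3$, so that $k_n=W(n-1)$. Write the one or three BB
distances as $1+y_a$. The root $k$ is symmetric in the distances and homogeneous
of degree $-1$. Therefore
\begin{equation}
\label{s_slope}
k^2=k_n^2-F_n\sum_ay_a+O(y^2),\qquad F_2=2k_2^2,\quad F_3=\tfrac23k_3^2 .
\end{equation}
Let $e_n$ be the lowest eigenvalue of
\begin{equation}
\label{s_corner}
-\sum_{a,b}M_{ab}\,\partial_a\partial_b+F_n\sum_ay_a,\qquad
M_{aa}=2,\quad M_{ab}=\tfrac12\ \ (a\ne b),
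\end{equation}
on the region $y_a>0$ with Dirichlet conditions. We prove that
\begin{equation}
\label{s_second}
E_N^{(1)}=-k_n^2+e_n\kappa^{-1/3}+o(\kappa^{-1/3}).
\end{equation}
Corrections of this order are known for two heavy particles and a light one with
contact interactions in one dimension~\cite{oneD}.

The upper bound follows from Eq.~(\ref{s_upper}) with $\chi=\chi_0(\kappa^{1/3}y)$.
Here $\chi_0$ is a symmetric, compactly supported approximation to the ground
state of Eq.~(\ref{s_corner}). The lower bound takes three steps.

{\em Potential energy.}---Fix $\eta>0$ and $K>1$, and put $y^\pm=\max(\pm y,0)$.
For $y_a<0$, Eq.~(\ref{s_ball}) has $\tau\ge(3|y_a|)^{1/2}$, which exceeds any
multiple of $|y_a|$ near zero. In a small neighborhood of $y=0$, each element of
$G_k$ is thus at most $g_k(1+y_a^++Ky_a^-)$. The argument for
Eq.~(\ref{s_lower}), together with Eq.~(\ref{s_slope}), gives there
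\begin{equation}
\label{s_pot}
h\ge-k_n^2+(1-\eta)F_n\sum_a(y_a^++Ky_a^-).
\end{equation}
Outside any neighborhood of $y=0$, some $\sigma_{jl}$ stays away from $1$. By
Eq.~(\ref{s_sigma}), $h$ then exceeds $-k_n^2$ by a positive constant. An IMS
partition in the boson coordinates costs $O(1/\kappa)$. It therefore suffices to
treat states supported where Eq.~(\ref{s_pot}) holds and all $r_{jl}\ge1/2$.

{\em Kinetic energy.}---Put $\chi=(\int\Psi^2\,d^3X)^{1/2}$. We need a version of
the Hoffmann-Ostenhof inequality~\cite{HO} that allows for the contact
singularities. Let $\xi_j=\xi(|\vec X-\vec x_j|)$ be a smooth cutoff between $0$
and $1$, equal to $1$ for distances below $1/8$ and to $0$ above $1/4$.

The derivative $D_j=\nabla_j+\xi_j\nabla_X$ moves the impurity along with boson
$j$ when the two are close. For this reason $D_j\Phi/\Phi$ is bounded. With
$u=\Psi/\Phi$, an integration by parts in $\vec X$ gives
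\begin{equation}
\nabla_j\chi^2=\int\left[2\Phi^2u\,D_ju
+\Psi^2\left(2\frac{D_j\Phi}{\Phi}+\nabla_X\xi_j\right)\right]d^3X .
\end{equation}
Hence $|\nabla_j\chi|\le\|\Phi\nabla_ju\|_X+\|\Phi\nabla_Xu\|_X+C\chi$, where the
norms refer to the integration over $\vec X$. By Eq.~(\ref{s_form}) and its
analog for $h$,
\begin{equation}
\label{s_kin}
T[\Psi]\ge(1-\eta)\|\nabla\chi\|^2-C_\eta\left(h[\Psi]+C\|\Psi\|^2\right).
\end{equation}

{\em Scaling.}---Equation~(\ref{s_kin}) gives
$H[\Psi]\ge(1-C_\eta/\kappa)h[\Psi]+(1-\eta)\|\nabla\chi\|^2/\kappa-C_\eta\|\Psi\|^2/\kappa$.
We insert Eq.~(\ref{s_pot}). In a small enough neighborhood, $\omega$ and $M$ are
within a factor $1\pm\eta$ of their values at $y=0$. Rescaling $y$ by
$\kappa^{1/3}$ yields
\begin{equation}
E_N^{(1)}\ge-k_n^2+(1-C\eta)\,e_n(K)\,\kappa^{-1/3}-O(1/\kappa).
\end{equation}
Here $e_n(K)$ is the lowest eigenvalue of Eq.~(\ref{s_corner}) on the whole space,
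with $y_a$ replaced by $y_a^++Ky_a^-$. These operators have compact resolvents,
and their forms increase with $K$ to the Dirichlet form. Thus $e_n(K)\to e_n$.
Letting $\eta\to0$ and $K\to\infty$ proves Eq.~(\ref{s_second}).

{\em The coefficient.}---The operator $-b\,\partial^2+Fy$ on the half line has
lowest Dirichlet eigenvalue $\zeta(bF^2)^{1/3}$, where $-\zeta\approx-2.3381$ is
the first zero of the Airy function. Hence $e_2=\zeta(8k_2^4)^{1/3}$. For $n=3$,
the mixed derivatives average to zero in a product of Airy functions, so
$e_3\le\zeta(54F_3^2)^{1/3}$.

For a lower bound we split Eq.~(\ref{s_corner}) as
\begin{equation}
\sum_a\left(-\tfrac32\partial_a^2+\tfrac9{10}F_3y_a\right)
+\left[-\tfrac12\Big(\sum_a\partial_a\Big)^2+\tfrac1{10}F_3\sum_ay_a\right].
\end{equation}
The first part separates. The second acts along the half lines $y_0+s(1,1,1)$
that start on the boundary, and on these $\sum_ay_a\ge3s$. Adding the Airy
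eigenvalues gives
\begin{equation}
e_3\ge\zeta F_3^{2/3}\left[3\left(\tfrac{243}{200}\right)^{1/3}
+\left(\tfrac{9}{200}\right)^{1/3}\right]=\zeta(45F_3^2)^{1/3}.
\end{equation}
Equation~(\ref{eq_correction}) follows, with
\begin{equation}
c=\frac12\left(\frac{e_3}{k_3^2}-\frac{e_2}{k_2^2}\right)
=\frac\zeta2\left[\left(\frac{Q}{W(2)^2}\right)^{1/3}
-\left(\frac{8}{W(1)^2}\right)^{1/3}\right],\qquad20\le Q\le24 .
\end{equation}
The values $W(1)\approx0.56714$ and $W(2)\approx0.85261$ give $0.11<c<0.34$.

\section{Dependence on the boson-boson repulsion}

Let $\gamma=\alpha=0$, put $\Omega=W(1)$, and add $\sum_{j<l}V(r_{jl})$ to $H$.
The bound $T\ge0$, and Eq.~(\ref{s_upper}) applied near almost optimal packings,
show that $E_N^{(1)}\to-\epsilon_n$, where
\begin{equation}
\epsilon_n=\sup_{\text{packings}}\Big[k(x)^2-\sum_{j<l}V(r_{jl})\Big].
\end{equation}
For two bosons $k=\Omega/r$. Thus $\epsilon_2>0$ and
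$V(r)\ge\max(\Omega^2/r^2-\epsilon_2,0)$ for $r\ge1$.

{\em Sensitivity to one pair.}---Regard the $r_{jl}$ as independent positive
variables, and define $k$ by $k=\Lambda(k;r)$. We claim that
\begin{equation}
\label{s_lip}
0\le\frac{\partial k^2}{\partial(\Omega^2/r_{jl}^2)}\le1 .
\end{equation}
Let $c$ be the positive unit eigenvector, and put $z=kr_{jl}$ and $p=2c_jc_l$.
The Hellmann-Feynman theorem gives
\begin{equation}
\label{s_hf}
\frac{\partial k^2}{\partial(\Omega^2/r_{jl}^2)}
=\frac{p\,z(1+z)e^{-z}}{\Omega^2(1+S)},\qquad
S=\sum_{i\ne i'}c_ic_{i'}\,r_{ii'}\,g_k(r_{ii'}).
\end{equation}
The largest eigenvalue is at least as large as each matrix element. This means
$kr_{ii'}\ge\Omega$ for all pairs, so $z\ge\Omega$ and $S\ge\Omega$.

In $k=\sum_{i\ne i'}c_ic_{i'}g_k(r_{ii'})$, keep only the terms that contain $j$
or $l$, and use the eigenvalue equation. This gives
\begin{equation}
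k\ge2k(c_j^2+c_l^2)-p\,g_k(r_{jl})\ge p\,[2k-g_k(r_{jl})],
\end{equation}
so that $p\le z/(2z-e^{-z})$. By Eq.~(\ref{s_hf}) it remains to show that
\begin{equation}
P(z)=\Omega^2(1+\Omega)(2ze^z-1)-z^2(1+z)\ge0\qquad\text{for } z\ge\Omega .
\end{equation}
We have $P(\Omega)=0$ and $2\Omega^2(1+\Omega)\approx1.008>1$. Expanding $e^z$ to
third order, and using $z^3\ge2z^2-z$ and $z^4\ge2z^2-1$, we find
\begin{equation}
P'(z)\ge1-\tfrac32z^2+\tfrac23z^3+\tfrac16z^4\ge\tfrac16\left[(z-2)^2+1\right]>0 .
\end{equation}
This proves Eq.~(\ref{s_lip}).

{\em Upper bound.}---Put $R=\Omega/\sqrt{\epsilon_2}$, and replace each $r_{jl}$ of
a packing by $\max(r_{jl},R)$. By Eq.~(\ref{s_lip}), this lowers $k^2$ by at most
$\sum_{j<l}\max(\Omega^2/r_{jl}^2-\epsilon_2,0)\le\sum_{j<l}V(r_{jl})$. Afterwards
all distances are at least $R$, so $k\le W(n-1)/R$. Hence
$\epsilon_n\le\epsilon_2W(n-1)^2/\Omega^2$, which is Eq.~(\ref{eq_bound}).

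{\em All intermediate values occur.}---Let $V=v$ for $r\le L$, and let $V$ fall
linearly to zero at $r=L+1$. First take $v=1/4$, for which
$\epsilon_2\ge\Omega^2-1/4>0$. A triangle with all sides at most $L$ has
$k^2-\sum V\le W(2)^2-3/4<0$. Any other triangle has two sides longer than $L/2$.
Sending these to infinity and using Eq.~(\ref{s_lip}) gives
$k^2-\sum V\le\epsilon_2+8\Omega^2/L^2$.

Since also $\epsilon_3\ge\epsilon_2$, the ratio $\epsilon_3/\epsilon_2$ tends to $1$
as $L\to\infty$. At fixed $L$, the ratio is continuous in $v\in[0,1/4]$ and equals
$W(2)^2/\Omega^2$ at $v=0$. Its square root therefore takes every value in
$(1,W(2)/W(1)]$.

\section{Heavy-light $(n,1)$ system with large $n$}

Let $\gamma=0$. For $k>0$, the row sums $\sum_{l\ne j}g_k(r_{jl})$ of a packing are
bounded independently of $n$. Hence $k_n$ is bounded and tends to a finite limit.
It remains to prove Eq.~(\ref{eq_kepler}), which is equivalent to
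\begin{equation}
\label{s_kepler}
\Lambda_n(0)\simeq\frac{16}{\pi}\rho L^2,\qquad\frac{4\pi}{3}\rho L^3=n .
\end{equation}

The operator with kernel $\rho/|\vec x-\vec x'|$ on a ball of radius $L$ has the
positive eigenfunction $\sin(\pi|\vec x|/2L)/|\vec x|$. Its eigenvalue is
$16\rho L^2/\pi$. We place the bosons on the sites of a face-centered cubic lattice
in a ball of radius $L[1-o(1)]$, and use this function as a trial vector.
Convergence of the Riemann sums gives the lower bound in Eq.~(\ref{s_kepler}).

For the upper bound we use the theorem that no packing with unit minimum distance
has number density above $\sqrt2$~\cite{Hales}. By periodic repetition, a cube of
side $b$ contains at most $\sqrt2(b+1)^3$ points of a packing. Covering a ball by
such cubes shows that the mean density in any ball of radius $\ell$ is at most some
$\rho_\ell$, with $\rho_\ell\to\sqrt2$ as $\ell\to\infty$.

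Let $\phi_j$ be the normalized uniform density on the ball of radius $\ell$ around
$\vec x_j$, and let $c$ be the positive unit eigenvector at $k=0$. Put
$\varrho=\sum_j\phi_j$ and $\varphi=\sum_jc_j\phi_j$. Then $\varrho\le\rho_\ell$ and
$\int\varrho=n$. The Cauchy-Schwarz inequality gives $\int\varphi^2/\varrho\le1$.

Let $U=\varphi*|\vec x|^{-1}$ and $I=\int\varphi U$, so that
$\int|\nabla U|^2=4\pi I$. By Newton's theorem, smearing does not change the
contribution of pairs with $r_{jl}\ge2\ell$. The remaining pairs have row sums of at
most $C\ell^2$. Thus $\Lambda(0;r)\le I+C\ell^2$.

Define $L_\ell$ by $\frac{4\pi}3\rho_\ell L_\ell^3=n$, and let $U^*$ be the
symmetric decreasing rearrangement of $U$. Then
\begin{equation}
I^2\le\int\varrho\,U^2\le\rho_\ell\int_{|\vec x|<L_\ell}U^{*2}
\le\rho_\ell\left(\frac{2L_\ell}{\pi}\right)^2\int|\nabla U^*|^2
\le\frac{16}{\pi}\rho_\ell L_\ell^2\,I .
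\end{equation}
The four steps are the Cauchy-Schwarz inequality, the bathtub principle, the binding
threshold of a spherical square well, and the P\'olya-Szeg\H{o}
inequality~\cite{LL}. Hence $\Lambda_n(0)\le16\rho_\ell L_\ell^2/\pi+C\ell^2$.
Taking $n\to\infty$ and then $\ell\to\infty$ completes the proof of
Eq.~(\ref{s_kepler}).

\end{document}
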